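\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\title{A Complete Fragment of Temporal Logic for Positional Properties}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Modal and temporal logics}
\keywords{positional strategies, temporal logic, omega-regular languages, reactive synthesis}
\nolinenumbers
\hideLIPIcs

\newcommand{\tX}{\mathsf{X}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\tG}{\mathsf{G}}
\newcommand{\tU}{\mathbin{\mathsf{U}}}
\newcommand{\fup}{\mathit{up}}
\newcommand{\fstay}{\mathit{stay}}
\newcommand{\fgood}{\mathit{good}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}
\maketitle

\begin{abstract}
Newman and Plummer proved that the $\omega$-regular properties which are positional on state- or edge-labelled arenas can be defined in linear-time temporal logic. We strengthen this inclusion to an exact characterisation with polynomial bounds. We construct temporal modalities $\Phi_1,\Phi_2,\ldots$ whose instances define all and only the $\omega$-regular positional properties, for either kind of labelling. A positional property recognised by a nondeterministic B\"uchi automaton with $n$ states is an instance of $\Phi_n$. This modality has $O(n^3)$ distinct subformulae and until depth at most $n$, and depth $n-1$ can be necessary. From a deterministic parity automaton, the instance can be computed in polynomial time. Adding the modalities to alternating-time temporal logic gives a positional logic which expresses every $\omega$-regular positional path property and can be model checked in $\mathrm{P}^{\mathrm{NP}}$.
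\end{abstract}

\section{Introduction}

In reactive synthesis, a controller is obtained as a winning strategy in an infinite game between a system and its environment. For specifications in linear-time temporal logic ({\sf LTL}), finding such a strategy takes doubly exponential time \cite{PR}, and the strategy may need a large memory. Matters are simpler for a \emph{positional} specification, where a system that can win at all can do so by looking only at the current position. It is therefore natural to look for a logic in which the positional specifications, and no others, can be written.

Newman and Plummer \cite{NP} recently took up this problem. Their main theorem says that every $\omega$-regular positional property is definable in {\sf LTL}, whether the labels of the game are placed on edges or on states. The theorem leaves two questions unanswered. The first is which formulae are needed. Many {\sf LTL} formulae are not positional, while the positional fragments proposed in \cite{NP} miss some positional properties. The second is how large the formulae must be. The proof shows that the syntactic monoid is aperiodic and then appeals to a general translation into {\sf LTL}, and such translations are very expensive.

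We address both questions with one construction. For each $n$ we define an {\sf LTL} formula $\Phi_n$ with free variables, or \emph{modality}, with $O(n^3)$ distinct subformulae. Our main result (\Cref{thm:main}) is that \emph{a property is $\omega$-regular and positional exactly when it is an instance of some $\Phi_n$, and $n$ can be taken to be the number of states of any B\"uchi automaton for it}. For edge-labelled games, the formulae substituted into $\Phi_n$ test the current letter. For state-labelled games they may also test the next letter. No side condition has to be checked, since every such substitution yields a positional property. The first modality $\Phi_1$ is essentially $\tG(e\tU f)$, which generates the largest positional fragment in the hierarchy of \cite{NP}.

The construction uses a linear order on the states of an automaton. General translations into {\sf LTL} recurse over sets of states or over monoids. We show that for an ordered automaton it suffices to recurse over \emph{intervals} of states. At any position of a word, the behaviour on an interval $[l,r]$ equals the behaviour on $[l+1,r]$ or the behaviour on $[l,r-1]$, and a short temporal formula decides which. There are only quadratically many intervals.

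\subparagraph*{Related Work.}
Automata with ordered states were used by Kopczy\'nski \cite{Kop} to give sufficient conditions for positionality. Casares and Ohlmann \cite{CO} characterised the edge-labelled positional $\omega$-regular languages by $\varepsilon$-complete automata, and proved a one-to-two-player lift on which we rely. Colcombet and Idir \cite{CI}, and independently Newman and Plummer \cite{NP}, gave characterisations by closure conditions on words. Idir \cite{Idir} showed that these languages are exactly those of \emph{ordered B\"uchi automata}. We use his model, and our contribution is its translation into {\sf LTL}.

For state-labelled games, Newman and Plummer give a one-to-two-player lift over finite arenas and relate positionality to remembering the previous label. Pairs of consecutive labels also appear in the work of Berthon and Le Roux \cite{BL} on positional determinacy.

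The best general translation we know from counter-free deterministic $\omega$-automata to {\sf LTL} is due to Boker, Lehtinen and Sickert \cite{BLS}. It produces formulae of doubly exponential temporal depth and triply exponential length. For positional languages we obtain linear depth and cubically many distinct subformulae, even from nondeterministic automata. Written out as a tree, without sharing subformulae, $\Phi_n$ has length $2^{O(n\log n)}$.

\subparagraph*{Contributions \& Organisation.}
\Cref{sec:prelim} fixes notation. \Cref{sec:modal} defines the modalities, and \Cref{sec:char} shows that they capture positionality. \Cref{sec:until} gives a lower bound, and \Cref{sec:atl} treats synthesis and the alternating-time temporal logic {\sf ATL}. Full proofs are in \Cref{app}. In summary, we:
\begin{itemize}
\item Give syntactic fragments of {\sf LTL} defining exactly the edge-labelled, and exactly the state-labelled, positional $\omega$-regular languages, by formulae of polynomial size (\Cref{thm:main}).
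\item Compute these formulae from deterministic parity automata in polynomial time (\Cref{cor:ptime}).
\item Show that non-uniform one-player positionality does not imply {\sf LTL}-definability, answering a question of \cite{NP} (\Cref{ex:nonuniform}).
\item Show that our bound on until depth is within one of optimal, so that no finite family of modalities would suffice (\Cref{prop:until}).
\item Prove that games with objectives in our fragments are NP-complete, and that the corresponding extension of {\sf ATL} can be model checked in $\mathrm{P}^{\mathrm{NP}}$ (\Cref{thm:atl}).
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Words \& Automata.}
Alphabets are finite. We write $[l,r]=\{l,\ldots,r\}$ and $[n]=[1,n]$, and $w[t]$ for the letter of $w$ at position $t\geq0$. B\"uchi automata are nondeterministic, may have several initial states, and carry acceptance on transitions. They have $\varepsilon$-transitions only when we say so. A run must read an infinite word, and is accepting if it takes accepting transitions (possibly $\varepsilon$-transitions) infinitely often. Every non-empty $\omega$-regular language contains an ultimately periodic word.

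\subparagraph*{Arenas \& Strategies.}
An \emph{arena} is a directed graph without dead ends whose vertices are divided between Player~1 and Player~2. It is \emph{1P} if Player~1 owns every vertex. It is \emph{state-labelled} if each vertex carries a letter of $\Sigma$, and \emph{edge-labelled} if each edge does. In the latter case, parallel edges with distinct labels are allowed. A \emph{play} is an infinite path, with each edge chosen by the owner of its source, and its \emph{trace} is its sequence of labels. Given $L\subseteq\Sigma^\omega$, a strategy of Player~1 \emph{wins from} $v$ if all plays from $v$ that follow it have their trace in $L$. A \emph{positional strategy} fixes one outgoing edge at each vertex of Player~1.

\subparagraph*{Positionality.}
A language is \emph{positional} over a class of arenas if, on each arena of the class, a single positional strategy wins from all vertices from which Player~1 can win. It is \emph{1P positional} if this holds over finite 1P arenas. If the positional strategy may depend on the initial vertex, we speak of \emph{non-uniform} positionality. Each notion has an edge-labelled and a state-labelled version. The following is the only result on positionality that we use without proof.

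\begin{proposition}[{Casares and Ohlmann \cite[Section 3]{CO}}]\label{prop:lift}
An $\omega$-regular language which is 1P edge-labelled positional is positional over all two-player edge-labelled arenas, finite or infinite. This includes arenas with unlabelled edges ($\varepsilon$-edges), provided no infinite path consists of $\varepsilon$-edges alone.
\end{proposition}

\subparagraph*{Linear-time Temporal Logic.}
Formulae are built from letters or variables using Boolean connectives and the future operators $\tX$, $\tF$, $\tG$ and (non-strict) $\tU$. As in \cite{BLS}, the \emph{size} of a formula is its number of distinct subformulae, and its \emph{length} is the number of nodes in its syntax tree. Its \emph{until depth} is the nesting depth of $\tU$, with $\tX$, $\tF$ and $\tG$ not counted \cite{EW}. A \emph{letter formula} is a Boolean combination of letters. A \emph{step formula} is a Boolean combination of formulae $a$ and $\tX a$ with $a\in\Sigma$.

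\section{Positional Modalities}\label{sec:modal}

\subsection{Tiles}

We first recall the ordered automata of \cite{Idir}, in a form suited to substitution. The elements of $[n]$ are called \emph{levels}. A \emph{tile} is any pair $(E,F)$ of subsets of $[n]\times[n]$. It allows the \emph{move} $p\to q$ if some $(p_0,q_0)\in E\cup F$ satisfies $p_0\leq p$ and $q\leq q_0$. The move is \emph{good} if this pair can be chosen in $F$, or can be chosen different from $(p,q)$. Informally, one may always drop to a lower level, and doing so is rewarded. The definition gives the following monotonicity property.
\begin{quote}
$(\star)$\quad If $p\to q$ is a move, $p'\geq p$ and $q'\leq q$, then $p'\to q'$ is a move. It is good if $p\to q$ is good or $(p',q')\neq(p,q)$.
\end{quote}
A \emph{run} over a sequence of tiles is a finite or infinite sequence of levels in which the $t$-th step is a move of the $t$-th tile. It is \emph{accepting} if it makes infinitely many good moves.

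The next lemma is essentially Idir's theorem that ordered B\"uchi languages are positional. We include a short direct proof.

\begin{restatable}{lemma}{lemsound}\label{lem:sound}
Take an arena as in \Cref{prop:lift} whose edge labels are tiles over $[n]$, and a set $I(v)\subseteq[n]$ for each vertex $v$. Let Player~1 win a play from $v$ if its trace has an accepting run from a level in $I(v)$. Then one positional strategy wins from all vertices from which she can win.
\end{restatable}

\subsection{Expressibility in {\sf LTL}}

Take variables $i_p$, $e_{pq}$ and $f_{pq}$ for $p,q\in[n]$. An infinite sequence of valuations determines a sequence of tiles: at each position, $E$ and $F$ consist of the pairs $(p,q)$ for which $e_{pq}$ and $f_{pq}$ hold, respectively. Put $m_{0,q}=m_{p,n+1}=\bot$ and
\[
g_{pq}=f_{pq}\vee m_{p-1,q}\vee m_{p,q+1},\qquad
m_{pq}=e_{pq}\vee g_{pq},\qquad
h_{lq}=\bigwedge_{p=l}^{n}(\neg m_{pq}\vee g_{pq}).
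\]
Thus $m_{pq}$ says that $p\to q$ is a move, $g_{pq}$ says that it is a good move, and $h_{lq}$ says that every move into $q$ from a level at least $l$ is good.

Let $1\leq l\leq r+1\leq n+1$. Call a run \emph{$[l,r]$-successful} if it never goes below $l$, and either is accepting or is finite and ends above $r$. Runs with no moves are allowed. We define a formula $\varphi^{l,r}_p$, for $0\leq p\leq n$, to express that such a run starts from $p$. Set $\varphi^{l,r}_p=\bot$ if $p<l$, and $\varphi^{l,r}_p=\top$ if $p>r$. This covers all $p$ when the interval is empty. For $l\leq p\leq r$, set
\begin{align*}
\fup^{l,r}&=\bigvee_{q\in[n]}\bigl(m_{lq}\wedge\tX\varphi^{l+1,r}_q\bigr),\\
\fstay^{l,r}&=\bigvee_{q\in[n]}\bigl(m_{rq}\wedge\tX\varphi^{l,r-1}_q\bigr),\\
\fgood^{l,r}&=\bigvee_{q\in[n]}\bigl(h_{lq}\wedge\tX(\varphi^{l,r-1}_q\wedge\neg\varphi^{l,r-1}_{q-1})\bigr),\\
\chi^{l,r}&=(\fstay^{l,r}\tU\fup^{l,r})\vee(\tG\,\fstay^{l,r}\wedge\tG\tF\,\fgood^{l,r}),\\
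\varphi^{l,r}_p&=\varphi^{l+1,r}_p\vee(\varphi^{l,r-1}_p\wedge\chi^{l,r}).
\end{align*}

Success for $[l+1,r]$ is harder than for $[l,r]$, since level $l$ is forbidden. Success for $[l,r-1]$ is easier, since reaching $r$ is enough. The harder condition can only introduce an error where $\fup$ holds, and the easier one where $\fstay$ fails. The until formula selects the condition which is still correct at the first such event. If neither event ever occurs, the least levels satisfying the easier condition form a run, and $\tG\tF\,\fgood$ tests whether that run is accepting.

\begin{restatable}{lemma}{leminterval}\label{lem:interval}
For $p\in[n]$, the formula $\varphi^{l,r}_p$ holds at position $t$ iff an $[l,r]$-successful run starts from level $p$ at position $t$.
\end{restatable}

\begin{definition}
The $n$-th \emph{positional modality} is $\Phi_n=\bigvee_{p\in[n]}(i_p\wedge\varphi^{1,n}_p)$.
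\end{definition}

The $[1,n]$-successful runs are the accepting ones. The formulae $m$, $g$ and $h$ have $O(n^3)$ subformulae in total, and each of the $O(n^2)$ intervals adds $O(n)$ more. By induction, $\varphi^{l,r}_p$ has until depth at most $r-l+1$. Together with \Cref{lem:interval}, this gives:

\begin{theorem}\label{thm:phi}
$\Phi_n$ holds iff there is an accepting run from a level $p$ for which $i_p$ holds initially. It has size $O(n^3)$ and until depth at most $n$.
\end{theorem}

\begin{definition}
An \emph{edge instance} of $\Phi_n$ replaces each $i_p$ by $\top$ or $\bot$, and each $e_{pq}$ and $f_{pq}$ by a letter formula. A \emph{state instance} replaces each $i_p$ by a letter formula, and each $e_{pq}$ and $f_{pq}$ by a step formula.
\end{definition}

\begin{example}
Unfolding the definition gives
\[
\Phi_1\;\equiv\; i_1\wedge\tG(e_{11}\vee f_{11})\wedge\tG\tF f_{11}\;\equiv\; i_1\wedge\tG(e_{11}\tU f_{11}).
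\]
The language $\{(abc)^\omega\}$ is defined by the state instance with $i_1=a$, $e_{11}=\bot$ and $f_{11}=(a\wedge\tX b)\vee(b\wedge\tX c)\vee(c\wedge\tX a)$.
\end{example}

\section{Positional Omega-Regular Languages}\label{sec:char}

We treat the two labellings together. In this section one of them is fixed, and `positional' refers to it.

\subsection{Ordering an Automaton}

Let $\mathcal A$ be a B\"uchi automaton with $n$ states. We first give its states \emph{types}. In the edge-labelled case, all states have the same type. In the state-labelled case, we replace each state $q$ by copies $(q,a)$ of type $a$, for $a\in\Sigma$, which guess the letter about to be read. An $a$-transition from $q$ to $q'$ yields $a$-transitions from $(q,a)$ to every $(q',b)$, with the same acceptance, and all copies of initial states are initial. The language is unchanged and each type has $n$ states. An \emph{extension} of $\mathcal A$ is obtained from this typed automaton by adding $\varepsilon$-transitions between states of equal type.

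To compare two states we use a game with $\varepsilon$-edges, which state-labelled positionality does not cover directly. However, all words read from states of type $a$ begin with $a$. This lets us treat such words as edge labels and apply \Cref{prop:lift}.

\begin{restatable}{lemma}{lemwords}\label{lem:words}
Let $L$ be $\omega$-regular and 1P positional, and let $u\in\Sigma^*$. Let $\Gamma$ be a finite set of non-empty words, each finite or ultimately periodic. In the state-labelled case, assume they all begin with the same letter. For $\gamma\in\Gamma^\omega$, let $\overline\gamma$ be the concatenation of its entries, stopping after the first infinite entry if there is one. Then $K_u=\{\gamma\in\Gamma^\omega\mid u\overline\gamma\in L\}$ is $\omega$-regular and 1P edge-labelled positional.
\end{restatable}

For edge labels, the next lemma is the B\"uchi case of the $\varepsilon$-completion theorem of Casares and Ohlmann \cite{CO}. We give a proof that also covers state labels.

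\begin{restatable}{lemma}{lemjump}\label{lem:jump}
Let $\mathcal B$ be an extension recognising a 1P positional language $L$, and let $p,q$ be states of equal type. One can add either an accepting $\varepsilon$-transition from $p$ to $q$, or a non-accepting $\varepsilon$-transition from $q$ to $p$, without changing the language.
\end{restatable}

Applying this to all pairs orders the states of each type. Their positions in the order serve as levels.

\begin{restatable}{proposition}{propcomplete}\label{prop:complete}
Let $L$ be 1P positional and recognised by a B\"uchi automaton with $n$ states. In the edge-labelled case, $L$ is defined by an edge instance of $\Phi_n$ of size $O(n^3+n^2|\Sigma|)$. In the state-labelled case, it is defined by a state instance of $\Phi_n$ of size $O(n^3+n^2|\Sigma|^2)$.
\end{restatable}

\subsection{Logical Characterisation}

We can now state the main result.

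\begin{theorem}\label{thm:main}
For $L\subseteq\Sigma^\omega$, the following are equivalent:
\begin{enumerate}
\item $L$ is $\omega$-regular and positional over finite 1P state-labelled arenas.
\item $L$ is $\omega$-regular and positional over all two-player state-labelled arenas, finite or infinite.
\item $L$ is defined by a state instance of some $\Phi_n$.
\end{enumerate}
If these hold and $L$ is recognised by a nondeterministic B\"uchi automaton with $n$ states, then $L$ is defined by a state instance of $\Phi_n$ of size $O(n^3+n^2|\Sigma|^2)$ and until depth at most $n$. The same statements hold for edge-labelled arenas and edge instances, with size $O(n^3+n^2|\Sigma|)$.
\end{theorem}
\begin{proof}
Clearly (2) implies (1). \Cref{prop:complete} and \Cref{thm:phi} show that (1) implies (3), with the stated bounds. Assume (3). Then $L$ is $\omega$-regular. In an arena with the appropriate labelling, the formulae substituted for $e_{pq}$ and $f_{pq}$ can be evaluated on each edge, which gives the edge a tile. Those substituted for $i_p$ can be evaluated at each vertex $v$, which gives a set $I(v)$. Now (2) follows from \Cref{thm:phi} and \Cref{lem:sound}.
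\end{proof}

The hypothesis of the expressibility theorems in \cite{NP}, positionality over finite two-player arenas, lies between (1) and (2). So \Cref{thm:main} contains both of those theorems. It also extends the state-labelled lift of \cite{NP} to infinite arenas.

Given a deterministic automaton, the choice in \Cref{lem:jump} can be made by an inclusion test, as in the greedy completion procedure of \cite{CO}.

\begin{restatable}{corollary}{corptime}\label{cor:ptime}
Given a deterministic parity automaton for a state-labelled (edge-labelled) positional language, an equivalent state (edge) instance can be computed in polynomial time.
\end{restatable}

Newman and Plummer ask whether a non-uniform 1P positional $\omega$-regular language can fail to be {\sf LTL}-definable. It can, so uniformity is needed in (1).

\begin{example}\label{ex:nonuniform}
Let $L=\{a^\omega\}\cup(aa)^*b\{a,b\}^\omega$. Since $a^kb^\omega\in L$ iff $k$ is even, $L$ is not aperiodic and hence not {\sf LTL}-definable. Take a winning play in a finite 1P arena with either labelling. Follow it until a vertex first repeats, and then repeat the resulting cycle forever. A positional strategy produces this new play. Its trace is either $a^\omega$ or agrees with the old trace up to and including the first $b$, so it is in $L$.
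\end{example}

\section{The Until Hierarchy}\label{sec:until}

Another question in \cite{NP} is where the positional languages lie in the known hierarchies of $\omega$-regular languages. We answer it for the until hierarchy. Let $\mathrm{Fair}_n\subseteq\{a,b,c\}^\omega$ consist of the words in which every factor with $n$ occurrences of $a$ contains a $b$. Etessami and Wilke \cite{EW} used these bounded fairness languages to show that the until hierarchy is infinite. We observe that they are positional, and reprove the lower bound with the constants we need.

\begin{restatable}{proposition}{propuntil}\label{prop:until}
For $n\geq2$, the language $\mathrm{Fair}_n$ is positional for both labellings and is recognised by a deterministic B\"uchi automaton with $n$ states. Every {\sf LTL} formula defining it has until depth at least $n-1$.
\end{restatable}

Thus the depth bound in \Cref{thm:main} is within one of optimal, even among arbitrary {\sf LTL} formulae. Substituting step formulae into a modality does not increase its until depth, so we also obtain:

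\begin{corollary}
No finite set of {\sf LTL} modalities yields all $\omega$-regular positional languages by substitution of step formulae.
\end{corollary}

\section{Applications to Synthesis and Model Checking}\label{sec:atl}

The logic ${\sf ATL}^*$ \cite{AHK} has state formulae $\langle C\rangle\varphi$, saying that the coalition $C$ can enforce the path formula $\varphi$ in a concurrent game structure. Following \cite{NP}, we form fragments by adding path formulae to {\sf ATL}, and call a fragment \emph{positional} if restricting coalitions to positional strategies leaves its semantics unchanged. Let ${\sf ATL}+\Phi$ add every $\Phi_n$, with each $i_p$ replaced by a state formula, and each $e_{pq}$ and $f_{pq}$ by a Boolean combination of formulae $\psi$ and $\tX\psi$ for state formulae $\psi$. Game structures are finite and given explicitly.

The bound obtained in \cite{NP} for positional fragments is PSPACE: one guesses a strategy and verifies it by {\sf LTL} model checking. For our modalities, verification takes polynomial time. Like the Emerson--Lei algorithm for fair cycles \cite{EL}, the procedure repeatedly removes parts of strongly connected components which cannot recur on a losing path.

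\begin{restatable}{proposition}{propuniversal}\label{prop:universal}
Given a finite graph without dead ends whose edges are labelled by tiles over $[n]$, a vertex $v_0$ and a level $p_0$, one can decide in time polynomial in $n$ and the size of the graph whether every infinite path from $v_0$ has an accepting run from $p_0$.
\end{restatable}

\begin{restatable}{theorem}{thmatl}\label{thm:atl}
${\sf ATL}+\Phi$ is a positional fragment of ${\sf ATL}^*$ whose path formulae express every $\omega$-regular state-labelled positional property. Its model checking problem is in $\mathrm{P}^{\mathrm{NP}}$. Given a finite state-labelled arena, a vertex, and a state instance of some $\Phi_n$, deciding whether Player~1 wins is NP-complete.
\end{restatable}

\section{Conclusion}

The $\omega$-regular positional properties are exactly the instances of one explicit family of {\sf LTL} modalities. The instances have size polynomial in that of any B\"uchi automaton for the property, and their until depth is nearly optimal in the worst case.

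Several questions remain. Our polynomial bound counts shared subformulae once, and we do not know whether polynomial length is achievable. We also do not know whether the cubic bound can be lowered. Finally, a positional {\sf LTL} formula can be rewritten as an instance with an exponential blow-up, by passing through a B\"uchi automaton. It would be useful to identify common specifications for which this cost can be avoided.

\begin{thebibliography}{99}
\bibitem{AHK} R.~Alur, T.~A. Henzinger and O.~Kupferman. Alternating-time temporal logic. \emph{Journal of the ACM}, 49(5), 2002.
\bibitem{BL} R.~Berthon and S.~Le Roux. Positional determinacy with colored vertices: a 1-to-2-player lift. arXiv:2607.07415, 2026.
\bibitem{BLS} U.~Boker, K.~Lehtinen and S.~Sickert. On the translation of automata to linear temporal logic. In \emph{FoSSaCS}, 2022. arXiv:2201.10267.
\bibitem{CO} A.~Casares and P.~Ohlmann. Positional $\omega$-regular languages. \emph{TheoretiCS}, 5, Article 5, 2026. arXiv:2401.15384.
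\bibitem{CI} T.~Colcombet and O.~Idir. An algebraic characterisation of Eve-positional languages. Preprint, 2026.
\bibitem{EJ} E.~A. Emerson and C.~S. Jutla. The complexity of tree automata and logics of programs. \emph{SIAM Journal on Computing}, 29(1), 1999.
\bibitem{EL} E.~A. Emerson and C.-L. Lei. Modalities for model checking: branching time logic strikes back. \emph{Science of Computer Programming}, 8(3), 1987.
\bibitem{EW} K.~Etessami and T.~Wilke. An until hierarchy and other applications of an Ehrenfeucht--Fra\"iss\'e game for temporal logic. \emph{Information and Computation}, 160, 2000.
\bibitem{Idir} O.~Idir. Eve-positional languages: putting order into B\"uchi automata. In \emph{MFCS}, LIPIcs 386, 2026. arXiv:2602.09896.
\bibitem{Kop} E.~Kopczy\'nski. Half-positional determinacy of infinite games. In \emph{ICALP}, 2006.
\bibitem{NP} J.~Newman and B.~Plummer. Positional properties in temporal logic. In \emph{CONCUR}, LIPIcs 391, 2026. arXiv:2604.25628.
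\bibitem{PR} A.~Pnueli and R.~Rosner. On the synthesis of a reactive module. In \emph{POPL}, 1989.
\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{app}

\lemsound*
\begin{proof}
Let $W$ be the $\omega$-regular language of tile sequences with an accepting run from level $n$. We first show that $W$ is 1P edge-labelled positional.

In a finite 1P arena, let $\nu(v)$ be the least level from which some play from $v$ has an accepting run. By $(\star)$, it is defined exactly at the winning vertices. Call an edge from $v$ to $v'$ \emph{tight} if both vertices are winning and its tile allows the move $\nu(v)\to\nu(v')$. Call a tight edge \emph{good} if this move is good.

From each winning vertex $v_0$ there is a path of tight edges whose last edge is good. To see this, take a play $v_0v_1\ldots$ with an accepting run $q_0q_1\ldots$ where $q_0=\nu(v_0)$. Then $q_j\geq\nu(v_j)$ for all $j$. If equality always holds, all edges of the play are tight and some are good. Otherwise take the least $j$ with $q_{j+1}>\nu(v_{j+1})$. The edges up to $v_{j+1}$ are tight, and the last is good by $(\star)$.

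At each winning vertex, choose the first edge of a shortest such path. Any resulting play from a winning vertex uses only tight edges, and good ones infinitely often. So $\nu$ gives an accepting run, whose first level can be raised to $n$. Hence $W$ is 1P positional, and \Cref{prop:lift} applies to it.

Now take the arena in the statement. For each $v$, add a fresh vertex $\hat v$ with a single edge to $v$, labelled $(\{n\}\times I(v),\emptyset)$. By $(\star)$, a play from $v$ is won iff the corresponding play from $\hat v$ has its trace in $W$. The positional strategy for $W$ is therefore as required.
\end{proof}

\leminterval*
\begin{proof}
Let $S^{l,r}(t)$ be the set of levels from which an $[l,r]$-successful run starts at position $t$. It contains every level above $r$ and none below $l$, and it is upward closed by $(\star)$. For $p\in[l,r]$,
\begin{equation}\label{eq:unfold}
p\in S^{l,r}(t)\iff\text{the tile at $t$ allows a move $p\to q$ with $q\in S^{l,r}(t+1)$.}
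\end{equation}
We use induction on $r-l+1$. The empty interval is immediate. For $l\leq r$, write $S=S^{l,r}$, $S^-=S^{l+1,r}$ and $S^+=S^{l,r-1}$, and omit the superscript $l,r$ on formulae. By definition, $S^-(t)\subseteq S(t)\subseteq S^+(t)$. It suffices to prove that $S(t)=S^+(t)$ if $\chi$ holds at $t$, and $S(t)=S^-(t)$ otherwise.

By induction, $\fup$ holds at $j$ iff $l$ has a move into $S^-(j+1)$, and $\fstay$ holds at $j$ iff $r$ has a move into $S^+(j+1)$. This gives four facts.
\begin{itemize}
\item[(a)] If $\fup$ holds at $j$, then $l\in S(j)$, so $S(j)=S^+(j)=[l,n]$.
\item[(b)] If $\fstay$ holds at $j$ and $S(j+1)=S^+(j+1)$, then $S(j)=S^+(j)$. Indeed, both sets contain $r$, and they agree on $[l,r-1]$ by \eqref{eq:unfold}.
\item[(c)] If $\fstay$ fails at $j$, then $r\notin S(j)$, so $S(j)=S^-(j)=[r+1,n]$.
\item[(d)] If $\fup$ fails at $j$ and $S(j+1)=S^-(j+1)$, then $S(j)=S^-(j)$. Indeed, neither set contains $l$, and they agree on $[l+1,r]$ by \eqref{eq:unfold}.
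\end{itemize}

Suppose there is a first position $j\geq t$ satisfying $\fup\vee\neg\fstay$. If $\fup$ holds at $j$, then $\chi$ holds at $t$, and (a) followed by repeated use of (b) gives $S(t)=S^+(t)$. Otherwise $\chi$ fails at $t$, and (c) and (d) give $S(t)=S^-(t)$.

It remains to treat the case where $\fstay\wedge\neg\fup$ holds at every $j\geq t$. Here $\chi$ holds at $t$ iff $\fgood$ holds infinitely often. For $j\geq t$, put $\mu_j=\min S^+(j)\in[l,r]$. By \eqref{eq:unfold} for $S^+$, and by $\fstay$ for the level $r$, a level $p\in[l,r]$ lies in $S^+(j)$ iff it has a move into $S^+(j+1)$. By $(\star)$, this holds iff $p\to\mu_{j+1}$ is a move. Hence $\mu_j$ is the least level $p\geq l$ with a move to $\mu_{j+1}$, and $\mu=\mu_t\mu_{t+1}\ldots$ is a run. By $(\star)$ again, its move at $j$ is good iff $h_{l,\mu_{j+1}}$ holds at $j$. Since $\mu_{j+1}$ is the unique $q\in S^+(j+1)$ with $q-1\notin S^+(j+1)$, this is equivalent to $\fgood$ holding at $j$.

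If $\fgood$ holds infinitely often, then $\mu$ is accepting. So $\mu_t\in S(t)$, and $S(t)=S^+(t)$.

Suppose instead that $\mu$ has finitely many good moves. Assume for a contradiction that an $[l,r]$-successful run $q_tq_{t+1}\ldots$ starts outside $S^-(t)$. This run must visit $l$. It has no last visit to $l$: it cannot end at $l$, and after a last visit at $j$ the rest of the run would show $q_{j+1}\in S^-(j+1)$, making $\fup$ true at $j$. So the run is infinite, hence accepting, and visits $l$ infinitely often.

We have $q_j\in S(j)\subseteq S^+(j)$, so $q_j\geq\mu_j$ for all $j\geq t$, with equality at each visit to $l$. Choose such a visit $j$ after all good moves of $\mu$. If $q_{j+1}>\mu_{j+1}$, then $\mu_j\to\mu_{j+1}$ would be good by $(\star)$. So $q_{j+1}=\mu_{j+1}$, and by induction the two runs agree from $j$ onwards. This is impossible, as only one of them is accepting. Therefore $S(t)=S^-(t)$.
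\end{proof}

\lemwords*
\begin{proof}
Take a B\"uchi automaton for $L$, and start it in the states reachable by reading $u$. Read each finite word of $\Gamma$ in one transition, which is accepting if a corresponding path contains an accepting transition. On an infinite word of $\Gamma$, go to an accepting sink from the states that accept this word. The resulting automaton recognises $K_u$.

Now take a finite 1P arena with edge labels in $\Gamma$, and expand it to a finite 1P arena over $\Sigma$. In the edge-labelled case, replace each edge by a path spelling its label, or by a fresh lasso if the label is infinite. In the state-labelled case, give every old vertex the common first letter $a$, and replace an edge labelled $az$ by a path or lasso whose fresh vertices spell $z$. If $z$ is empty, this is a direct edge. In both cases, attach to each old vertex $v$ a fresh entry path spelling $u$.

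The traces from the start of this entry path are exactly the words $u\overline\gamma$, where $\gamma$ is a trace from $v$. Choices occur only at old vertices, where they correspond to the old edges. A uniform positional strategy for $L$ on the expanded arena therefore gives one for $K_u$ on the original arena.
\end{proof}

\lemjump*
\begin{proof}
Let $\mathcal B_1$ and $\mathcal B_2$ be the two candidate automata, in the order of the statement, and call the added transition the \emph{jump}. Suppose they have accepting runs $\rho_1$ and $\rho_2$ on words $\alpha\notin L$ and $\beta\notin L$. Such runs form $\omega$-regular languages over the alphabets of transitions, so we may take both to be ultimately periodic. Each uses its jump. Cutting at the jumps divides the runs into \emph{segments}, which are paths of $\mathcal B$.

The first segment of $\rho_1$ reads a word $u$ and ends in $p$. Write $\alpha=u\alpha'$. Let $Z$ be the finite, non-empty set of labels of the later segments. A finite word in $Z$ labels a path from $q$ to $p$, and an infinite one is accepted from $q$. No word in $Z$ is empty, since an $\varepsilon$-path from $q$ to $p$ could replace the jump in $\rho_2$ and give $\beta\in L$.

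The first segment of $\rho_2$ reads a word $u'$ and ends in $q$. By ultimate periodicity, the later segments can be numbered $1,\ldots,k$ so that segment $i$ is followed by segment $i^+$. Here $i^+=i+1$ for $i<k$, and either $k^+\leq k$ or segment $k$ is infinite. Let $y_i$ be the label of segment $i$. A finite $y_i$ labels a path from $p$ to $q$, and an infinite one is accepted from $p$. Let $\beta_i=y_iy_{i^+}\cdots$ be the infinite word read from segment $i$ onwards.

Let $\Gamma$ consist of $Z$ and the non-empty $y_i$. These words are read from $p$ or $q$, so in the state-labelled case they begin with the same letter. Build an arena over $\Gamma$ with Player~1 vertices $c_1,\ldots,c_k$, Player~2 vertices $d_1,\ldots,d_k$, and edges
\[
c_i\xrightarrow{\;y_i\;}c_{i^+},\qquad
c_i\xrightarrow{\;\varepsilon\;}d_i,\qquad
d_i\xrightarrow{\;z\;}c_i\quad(z\in Z).
\]
An empty $y_i$ gives an $\varepsilon$-edge. An edge with an infinite label leads instead to a sink, which has a loop with any label in $\Gamma$. There is no cycle of $\varepsilon$-edges, because the words in $Z$ are non-empty and $\beta$ is infinite. By \Cref{lem:words} and \Cref{prop:lift}, both $K_u$ and $K_{u'}$ are positional on this arena.

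Suppose Player~1 alternates between taking a $y$-edge and moving to a $d$-vertex. Every resulting play spells a path of $\mathcal B$ that alternates between segments of $\rho_2$ and of $\rho_1$. This path is accepting. Indeed, either it ends with an infinite segment, or it contains all segments in a tail of $\rho_2$. In the second case it takes infinitely many accepting transitions, because the jump of $\rho_2$ is not accepting. The path starts in $p$ if she begins with a $y$-edge, and in $q$ otherwise. Since $u$ leads to $p$ and $u'$ leads to $q$, she wins $K_u$ from every $c_i$, and wins $K_{u'}$ from $c_1$.

Take a positional strategy winning $K_u$ from every $c_i$. It never moves from $c_i$ to $d_i$, since Player~2 could then spell $\alpha'$ from $c_i$. So it takes every $y$-edge, and
\begin{equation}\label{eq:one}
u\beta_i\in L\quad\text{for all }i.
\end{equation}
Next take a positional strategy winning $K_{u'}$ from $c_1$. As $u'\beta_1=\beta\notin L$, it moves from some $c_i$ to $d_i$. Choose the least such $i$ and put $w=u'y_1\cdots y_{i-1}$. Player~2 can spell $\alpha'$ once $c_i$ is reached, so
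\begin{equation}\label{eq:two}
w\alpha'\in L.
\end{equation}

Finally, build a finite 1P arena over $\Sigma$ in which paths spelling $u$ and $w$ lead to a common vertex, from which two lassos spell $\alpha'$ and $\beta_i$. In the state-labelled case, the common vertex carries the first letter of both these words. By \eqref{eq:one} and \eqref{eq:two}, Player~1 wins from the start of both paths. A positional strategy winning from both chooses one lasso. Thus $\alpha=u\alpha'\in L$ or $\beta=w\beta_i\in L$, a contradiction.
\end{proof}

\propcomplete*
\begin{proof}
Apply \Cref{lem:jump} in turn to each ordered pair of distinct states of equal type, obtaining an extension $\mathcal B$ that recognises $L$. Let $\rk(s)\in[n]$ be the number of states reachable from $s$ by $\varepsilon$-transitions, including $s$. For distinct $s,s'$ of equal type, there is an accepting $\varepsilon$-transition from $s$ to $s'$ or an $\varepsilon$-transition from $s'$ to $s$. In the second case, everything $\varepsilon$-reachable from $s$ is $\varepsilon$-reachable from $s'$. It follows that, for $s,s'$ of equal type:
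\begin{itemize}
\item[(i)] if $\rk(s)\geq\rk(s')$, there is a possibly empty $\varepsilon$-path from $s$ to $s'$;
\item[(ii)] if $\rk(s)>\rk(s')$, there is an accepting $\varepsilon$-transition from $s$ to $s'$.
\end{itemize}

Give each $a$-transition a \emph{guard}. In the edge-labelled case it is $a$. In the state-labelled case it is $a\wedge\tX b$, where $b$ is the type of the target. Replace $e_{pq}$ by the disjunction of the distinct guards of letter transitions from rank $p$ to rank $q$. Replace $f_{pq}$ likewise, using only accepting transitions. In the edge-labelled case, replace $i_p$ by $\top$ if an initial state has rank $p$, and by $\bot$ otherwise. In the state-labelled case, replace it by the disjunction of the types of initial states of rank $p$. The size bounds are immediate. We show, using \Cref{thm:phi}, that this instance defines $L$.

A word in $L$ has an accepting run of the typed automaton without $\varepsilon$-transitions. The ranks along it form an accepting run over the tiles, so the word satisfies the instance.

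Conversely, let $w$ satisfy the instance, with accepting run $p_0p_1\ldots$ over its tiles. For each $t$, the move $p_t\to p_{t+1}$ comes from a $w[t]$-transition from a state $s_t$ to a state $s'_t$, with $\rk(s_t)\leq p_t$ and $p_{t+1}\leq\rk(s'_t)$. If the move is good, we choose the transition so that it is accepting or one of these inequalities is strict. The guards ensure that $s'_t$ and $s_{t+1}$ have equal type, and
\[
\rk(s'_t)\geq p_{t+1}\geq\rk(s_{t+1}).
\]
By (i) we can join $s'_t$ to $s_{t+1}$ with an $\varepsilon$-path. By (ii) we can use an accepting transition whenever either inequality is strict. Similarly, an initial state of rank $p_0$ has an $\varepsilon$-path to $s_0$. This gives an accepting run of $\mathcal B$ on $w$, so $w\in L$.
\end{proof}

\corptime*
\begin{proof}
Convert the given automaton $\mathcal D$ into a B\"uchi automaton of polynomial size, by guessing the even priority that decides acceptance and a position after which no more significant priority occurs. The preceding proof applies \Cref{lem:jump} polynomially many times. Each time, add the first candidate transition if the resulting language is included in that of $\mathcal D$, and otherwise add the second. Inclusion fails iff the product with $\mathcal D$ has a reachable closed walk which reads a letter, contains an accepting B\"uchi transition, and is rejecting for $\mathcal D$. This is checked in polynomial time by computing strongly connected components for each odd priority. The ranks and the instance are then computed directly.
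\end{proof}

\propuntil*
\begin{proof}
A partial deterministic automaton recognises $\mathrm{Fair}_n$ by counting, from $0$ to $n-1$, the occurrences of $a$ since the last $b$. The language is also an edge instance of $\Phi_n$, and hence a state instance. Start at level $n$, let $E=\emptyset$, and let $F$ be $\{(p,p-1)\mid 1<p\leq n\}$ for $a$, $\{(1,n)\}$ for $b$, and the identity relation for $c$. So it is positional by \Cref{thm:main}.

Suppose a formula of until depth at most $n-2$ defines it, and let $N$ exceed its nesting depth of $\tX$. Consider the words
\[
\bigl(b(c^Na)^{n-1}c^N\bigr)^\omega\in\mathrm{Fair}_n
\qquad\text{and}\qquad
\bigl(b(c^Na)^{n}c^N\bigr)^\omega\notin\mathrm{Fair}_n.
\]
Give a position in either word the coordinates $(j,o)$, where the suffix starting there has $j$ occurrences of $a$ before its first $b$, and begins with exactly $o$ copies of $c$. Its \emph{$(d,x)$-profile} is $(\min(j,d+1),o)$ if $o\leq x$, and $(\min(j,d),\infty)$ otherwise.

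We claim that for $d\leq n-2$ and $x<N$, the truth of a formula of until depth at most $d$ and $\tX$-depth at most $x$ depends only on the $(d,x)$-profile, across both words. Both initial positions have coordinates $(0,0)$, so the claim gives a contradiction.

We use structural induction. Letters and Boolean connectives are immediate. For $\tF$ and $\tG$, every suffix of either word contains the same set of profiles, since $n-1\geq d+1$. For $\tX$, the successor of $(j,o)$ is $(j,o-1)$ if $o>0$. It is $(j-1,N)$ if $o=0<j$, and it is $(n-1,N)$ or $(n,N)$ if $o=j=0$. In each case, the $(d,x+1)$-profile determines the $(d,x)$-profile of the successor.

Consider $\psi_1\tU\psi_2$, where both arguments have until depth at most $d$. Its value is decided at the first position satisfying $\psi_2\vee\neg\psi_1$, and is false if there is none. So it depends only on the list of $(d,x)$-profiles in order of first occurrence. We show that the $(d+1,x)$-profile determines this list.

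Call a position \emph{remote} if $o>x$ and $j\geq d+1$. From every remote position the list is the same. It consists of $(d,\infty),(d+1,x),\ldots,(d+1,0)$, then $(d,x),\ldots,(d,0)$, and then $(j',\infty),(j',x),\ldots,(j',0)$ for $j'=d-1,\ldots,0$. For any other position there are two cases. If $o\leq x$ and $j\geq d+2$, we see $(d+1,o),\ldots,(d+1,0)$ and then reach a remote position. Otherwise the $(d+1,x)$-profile records $j$ exactly. It then determines the list up to the next $b$, which is followed by a remote position. These cases are distinguished by the $(d+1,x)$-profile, so the claim follows.
\end{proof}

\propuniversal*
\begin{proof}
Discard the vertices not reachable from $v_0$. For a finite path $\pi$ from $v_0$, let $\mathrm{top}(\pi)$ be the highest level at which a run over $\pi$ from $p_0$ can end, or $0$ if there is no such run. Let $\kappa(v)$ be the minimum of $\mathrm{top}(\pi)$ over paths ending at $v$. By $(\star)$, $\mathrm{top}(\pi e)$ depends only on $\mathrm{top}(\pi)$ and the edge $e$. So $\kappa$ can be computed by a search over pairs of a vertex and a number in $[0,n]$. If some $\kappa(v)$ is $0$, answer no. Otherwise every edge from $v$ to $v'$ allows the move $\kappa(v)\to\kappa(v')$, as one sees by extending a path attaining $\kappa(v)$.

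\emph{The algorithm.} A \emph{levelling} of a strongly connected component $C$ is a map $s$ from its vertices to $[n]$ such that $s\leq\kappa$ and every edge of $C$, from $v$ to $v'$, allows the move $s(v)\to s(v')$. An edge of $C$ is \emph{removable} if some levelling makes its move good. Delete removable edges one at a time, recomputing the components but keeping $\kappa$ fixed. Answer yes iff the final graph is acyclic.

To test whether $e$ is removable, start with $s=\kappa$. Whenever an edge of $C$ does not allow the required move (a good one, in the case of $e$), decrease $s$ by one at its target. Fail on reaching $0$. By $(\star)$, $s$ remains pointwise at least as large as every levelling that makes $e$ good. So the test is correct, and it stops after at most $n|C|$ decrements. The whole algorithm takes polynomial time.

\emph{A positive answer is correct.} Take an infinite path from $v_0$. The edges it uses infinitely often contain a cycle, so one of them was deleted. Let $e$ be the first to be deleted. At that time they all lay in one component, which had a levelling $s$ making $e$ good. Starting from $p_0\geq\kappa(v_0)$, follow $\kappa$ until the path uses only these edges, and then drop to $s$. This run is accepting.

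\emph{A negative answer is correct.} This is clear if some $\kappa(v)$ is $0$. Otherwise, suppose for a contradiction that every infinite path from $v_0$ has an accepting run from $p_0$, but the algorithm ends with a component $C$ that contains a cycle and no removable edge. By $(\star)$, every levelling $s$ of $C$ has the following property.
\begin{quote}
$(\dagger)$\quad If an edge of $C$ from $v$ to $v'$ allows a move $q\to q'$ with $q\leq s(v)$ and $q'\geq s(v')$, then $q=s(v)$, $q'=s(v')$, and the move is not good.
\end{quote}

Let $P$ be the graph of pairs $(v,q)$ with $v$ in $C$ and $1\leq q\leq\kappa(v)$. It has an edge from $(v,q)$ to $(v',q')$ for each edge of $C$ from $v$ to $v'$ that allows $q\to q'$. A path of $C$ \emph{lifts} to a component of $P$ if it is the projection of a path in that component. For each component of $P$ to which some finite path of $C$ does not lift, choose one such path. As $C$ is strongly connected, some non-empty closed walk $\gamma$ in $C$ contains all the chosen paths.

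Let $\gamma$ start at $v$, and let $\pi$ be a path of the original graph attaining $\kappa(v)$. An accepting run over $\pi\gamma^\omega$ is at a level at most $\kappa(v)$ after $\pi$. By $(\dagger)$ for $\kappa$, it never exceeds $\kappa$ afterwards, so it gives an infinite path in $P$. This path eventually stays in one component $D$. Thus $D$ contains a good move, and $\gamma$ lifts to $D$. By the choice of $\gamma$, every finite path of $C$ lifts to $D$.

For a finite path $\tau$ of $C$, let $k(\tau)$ be the highest final level of a lift of $\tau$ to $D$. For each vertex $v$ of $C$, let $s(v)$ be the minimum of $k(\tau)$ over paths ending at $v$. Then $(v,s(v))$ lies in $D$, so $s\leq\kappa$. Given an edge $e$ of $C$ from $v$ to $v'$, choose $\tau$ attaining $s(v)$. A lift attaining $k(\tau e)$ ends with a move from a level at most $s(v)$ to a level at least $s(v')$. By $(\star)$, $s$ is therefore a levelling.

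Finally, $D$ contains a closed walk which starts at some $(v,s(v))$ and includes a good move. By $(\dagger)$, its level never exceeds $s$, and once below $s$ it stays below. As the walk is closed, it agrees with $s$ throughout. Then $(\dagger)$ says that none of its moves is good, a contradiction.
\end{proof}

\thmatl*
\begin{proof}
The claim about expressiveness is \Cref{thm:main}, with sets of atomic propositions as letters. For positionality and model checking, evaluate state subformulae from the inside out. The operators of {\sf ATL} are positional and can be evaluated in polynomial time \cite{AHK}.

Consider $\langle C\rangle\varphi$, where $\varphi$ is obtained from $\Phi_n$ and its state subformulae have been evaluated. Each pair of states $(x,x')$ then determines a tile, and each state $x$ determines a set $I(x)$ of initial levels. The formula holds at $x$ iff Player~1 wins the following game from $x$. She chooses a joint action of $C$ along an $\varepsilon$-edge. Player~2 then chooses a compatible successor $x'$ along an edge labelled by the tile of $(x,x')$, and play continues from $x'$. By \Cref{lem:sound}, positional strategies suffice, so the fragment is positional.

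Fixing a positional strategy leaves a graph labelled by tiles. The strategy wins from $x$ iff $I(x)\neq\emptyset$ and every infinite path from $x$ has an accepting run from $\max I(x)$. By \Cref{prop:universal}, deciding $\langle C\rangle\varphi$ at $x$ is in NP. Model checking needs one such query for each state and subformula, so it is in $\mathrm{P}^{\mathrm{NP}}$. The same argument puts the problem on arenas in NP.

For hardness we reduce from Rabin games, for which deciding the winner is NP-hard \cite{EJ}, using the encoding in \cite{Idir}. Let the objective be $\bigvee_{j\in[k]}(\tG\tF u_j\wedge\tF\tG\neg v_j)$, for letter formulae $u_j$ and $v_j$. In $\Phi_{k+1}$, set $i_{k+1}=e_{k+1,k+1}=\top$. For $j\in[k]$, set $e_{jj}=\neg v_j$ and $f_{jj}=u_j\wedge\neg v_j$. Set all other variables to $\bot$. A run may wait at level $k+1$, making no good moves, and may drop to any level at any time. It never rises, so it is eventually constant. Hence an accepting run exists iff some Rabin pair is satisfied.
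\end{proof}

\end{document}
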